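\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{o_{\rm P}}
\newcommand{\Op}{O_{\rm P}}
\newcommand{\stat}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}[1]{\medskip\noindent\textit{#1}}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Number of $h$-cycles in the fitness model and in the bosonic network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number $N_h$ of cycles of each length $h$ in two growing
networks used as models of the Internet, the fitness model and the bosonic
network. For every bounded, non-constant fitness we prove that
$N_h=N^{\lfloor h/2\rfloor(2/C-1)+o(1)}$ almost surely, where $N$ is the size
and $C\in[1,2)$ is the self-consistency constant of the model. The scaling is
therefore algebraic at every finite temperature, including the fit-get-rich
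phase where a logarithmic law had been reported. When the fitness has a
power-law tail at its maximum, as in both models, we also find the joint limit
law of all the $N_h$, with explicit logarithmic corrections in the fit-get-rich
phase. The rescaled number of triangles converges to a stable law, while the
ratio $N_5/N_4$ is self-averaging and measures the condensate fraction. No
bounded fitness distribution has the exponents measured in the Internet as its
asymptotic exponents.
\end{abstract}
\maketitle

The Internet at the Autonomous System (AS) level is a scale-free network
\cite{Faloutsos}, and many growth rules reproduce its degree distribution.
Short cycles are a more selective test. Bianconi, Caldarelli and Capocci
\cite{BCC} measured the number $N_h$ of cycles of length $h=3,4,5$ in AS maps
with $N$ nodes, and found
\begin{equation}
N_h\sim N^{\xi(h)}
\end{equation}
with exponents well above those fitted to simulations of the fitness model
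\cite{Fitness} and of the bosonic network \cite{Bose}. For the latter,
Refs.~\cite{BC,BCC} reported a power of $\log N$ above the condensation
temperature $T_c$ and a power of $N$ below it.

Without fitness, much is now known analytically. The mean of $N_h$ is of order
$(\log N)^h$ in the Barab\'asi-Albert model \cite{BC,BR}, and it has been
computed in static scale-free ensembles \cite{BM,JLS}. For affine preferential
attachment, Garavaglia and Stegehuis \cite{GS} obtained the order of every mean
subgraph count, and Dey and Terlov \cite{DT} the limit law of $N_3$. These two
works rest on a P\'olya urn representation, which is not available when the
degree is multiplied by a fitness.

With fitness, the closest result is the continuum calculation of Ferretti
\emph{et al.} \cite{Ferretti}. It concerns triangles in the fit-get-rich
phase, and predicts the exponent $\xi(3)=2/C-1$ together with a global
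clustering coefficient of order $(\log N)/N$. The rigorous work known to us
concerns degrees. Condensation is established in Refs.~\cite{Borgs,DO}, and
Dereich, Mailler and M\"orters \cite{DMM} found the Poisson statistics of the
hubs when the network is a tree. Here we prove the asymptotics of $N_h$ for all
$h$ and in both phases.

The model is defined as follows. Fix $m\ge2$. The fitnesses $\eta_i$ are
independent with law $\mu$ on $(0,1]$. We assume that $1$ is in the support of
$\mu$ and that $\mu\neq\delta_1$, which covers every bounded, positive,
non-constant fitness after rescaling. Node $1$ starts with degree $m$. Node
$n+1$ is born with degree $m$ and draws $m$ targets independently, with
probabilities
\begin{equation}
\Pi_i(n)=\frac{\eta_ik_i(n)}{Z_n},\qquad Z_n=\sum_{i\le n}\eta_ik_i(n).
\end{equation}
Each draw raises the degree $k_i$ of its target by one. We write $j\to i$ if
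$j$ draws $i$, and we count cycles after merging repeated links. The fitness
model has $\mu$ uniform. The bosonic network has $\eta=e^{-\beta\epsilon}$,
where $\beta=1/T$ and the energy $\epsilon$ has density
$p(\epsilon)=(\theta+1)\epsilon^\theta$ on $(0,1)$.

Write $\mu(f)$ for the integral of $f$, and let
\begin{equation}
I(z)=\mu\Big(\frac{\eta}{z-\eta}\Big),\qquad z\ge1 .
\end{equation}
If $I(1)>1$ (fit-get-rich phase), $C$ is the root of $I(C)=1$. Otherwise $C=1$,
and for $I(1)<1$ a fraction $1-I(1)$ of the links goes to the condensate
\cite{Bose}. Since $I(2)<1$, we have $b:=1/C\in(1/2,1]$. Throughout,
$r=\lfloor h/2\rfloor$.

\stat{Theorem 1.} \emph{For every such $\mu$ and every $h\ge3$, almost surely}
\begin{equation}
\lim_{N\to\infty}\frac{\log N_h}{\log N}
=\xi(h)=\Big\lfloor\frac h2\Big\rfloor\Big(\frac2C-1\Big).
\end{equation}

To go beyond the exponent, assume that for some $c,\alpha>0$
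\begin{equation}
\mu\{1-\eta\le x\}\sim c\,x^\alpha\qquad(x\to0).
\label{tail}
\end{equation}
The fitness model has $\alpha=c=1$, and the bosonic network has
$\alpha=\theta+1$ and $c=\beta^{-\alpha}$. Note that $I(1)=\infty$ when
$\alpha\le1$, so $C=1$ requires $\alpha>1$. Define the intrinsic clock of the
network and its exponential,
\begin{equation}
\Lambda_n=\sum_{l<n}\frac{m}{Z_l},\qquad A_n=e^{\Lambda_n},
\end{equation}
and the constants and scales
\begin{gather}
\kappa=\frac{m-1}{mC(2-C)},\qquad
\sigma=c\,\Gamma(1+\alpha)\frac{\Gamma(m+C)}{\Gamma(m)},\nonumber\\
L=\Big\lceil\frac{(\log N)^\alpha}{\sigma}\Big\rceil,\qquad
B_N=\frac{A_N}{A_L},\qquad \Omega_N=\frac{\kappa B_N^2}{N}.
\end{gather}
Odd cycles carry an extra factor, described by
\begin{equation}
\begin{array}{lll}
g_N=1, & \chi(y)=mI(1) & \mbox{for }\alpha>1,\\[2pt]
g_N=\log\log N, & \chi(y)=mc & \mbox{for }\alpha=1,\\[2pt]
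g_N=(\log N)^{1-\alpha},\quad &
\chi(y)=mc\,\Gamma(1+\alpha)\int_0^b e^{ys}s^{-\alpha}ds\quad &
\mbox{for }\alpha<1.
\end{array}
\label{chi}
\end{equation}
Let $\tau_1<\tau_2<\cdots$ be a Poisson process of unit rate and
$X_p=\tau_p^{-1/C}$. Let $\omega_1,\omega_2,\dots$ be independent of it and of
each other, with density $y^{\alpha-1}e^{-y}/\Gamma(\alpha)$. The symbol
$\sum^{\ne}$ denotes a sum over ordered tuples of distinct indices.

\stat{Theorem 2.} \emph{Under (\ref{tail}), the following limits in law hold
jointly as $N\to\infty$:}
\begin{align}
\frac{N_{2r}}{\Omega_N^r}&\Rightarrow
\frac1{2r}\sum^{\ne}_{p_1,\dots,p_r}X_{p_1}^2\cdots X_{p_r}^2 &&(r\ge2),
\label{even}\\
\frac{N_{2r+1}}{g_N\Omega_N^r}&\Rightarrow
\sum^{\ne}_{p_1,\dots,p_r}\chi(\omega_{p_1})X_{p_1}^2\cdots X_{p_r}^2 &&(r\ge1),
\label{odd}\\
\frac{k_{\max}(N)}{B_N}&\Rightarrow X_1,\qquad
\frac{\sum_ik_i(N)^2}{B_N^2}\Rightarrow\sum_pX_p^2 .\label{deg}
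\end{align}
\emph{All the limits are finite and positive. If $C>1$, then
$B_N\sim[\sigma N/(\log N)^\alpha]^{1/C}$ almost surely. If $C=1$, then
$B_N=N^{1+o(1)}$ almost surely and $B_N/N\to0$ in probability.}
\medskip

In the fit-get-rich phase, then, $N_h$ is of order
\begin{equation}
g_N^{\,h-2r}\,N^{r(2/C-1)}\,(\log N)^{-2r\alpha/C}.
\label{order}
\end{equation}
For $C=1$ the random scale $B_N$ can be eliminated with (\ref{deg}), and
$N_h/(k_{\max}^2/N)^r$ has an explicit limit law. In both phases the limit
(\ref{odd}) for triangles is a one-sided stable law of index $C/2$, with
Laplace transform
$\exp[-\Gamma(1-C/2)\,\E\chi(\omega_1)^{C/2}\,s^{C/2}]$. The rescaled counts
thus fluctuate from sample to sample, however large the network.

Some ratios are nevertheless deterministic. For $\alpha\ge1$ the function $\chi$
is constant, and dividing the joint limits gives, in probability,
\begin{equation}
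\frac{N_{2r+1}}{N_{2r}}\sim2r\chi g_N\quad(r\ge2),\qquad
\frac{6N_3}{\sum_ik_i(k_i-1)}\sim\frac{6\kappa\chi g_N}{N}.
\end{equation}
In the fitness model $N_5/N_4\sim4m\log\log N$, and the global clustering
coefficient is asymptotic to $6(m-1)\log\log N/[C(2-C)N]$. The factor $\log N$
predicted in Eq.~(28) of Ref.~\cite{Ferretti} must therefore be replaced by
$\log\log N$ in a typical network. In the bosonic network with $\theta>0$,
\begin{equation}
\frac{N_5}{4mN_4}\to\int_0^1\frac{p(\epsilon)\,d\epsilon}{e^{\beta\epsilon}-1}.
\end{equation}
Condensation occurs exactly when this limit is below one, and the deficit is
the condensate fraction.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
System & $\xi(3)$ & $\xi(4)$ & $\xi(5)$\\
\hline
AS, fit of Ref.~\cite{BCC} & $1.45$ & $2.07$ & $2.45$\\
Fitness, fit of Ref.~\cite{BCC} ($N\le10^4$) & $0.59$ & $0.86$ & $1.10$\\
Fitness, Theorem 1 ($C\simeq1.255$) & $0.59$ & $1.19$ & $1.19$\\
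Bosonic, $T\le T_c$, Theorem 1 & $1$ & $2$ & $2$\\
\hline
\end{tabular}
\caption{Fitted and asymptotic exponents.}
\label{tab}
\end{table}

Table~\ref{tab} compares Theorem 1 with the published fits. The logarithms in
(\ref{order}) matter at the sizes simulated: at $N=10^4$ its local slopes for
the fitness model are $0.47$, $0.84$ and $0.89$. For the bosonic network, $C<2$
at every finite temperature, so the logarithmic law of Refs.~\cite{BC,BCC}
cannot be asymptotic. What happens at $T_c$ is that $\xi(h)$ reaches its maximum
$\lfloor h/2\rfloor$. Finally, every $\mu$ gives $\xi(3)\le1$ and
$\xi(4)=\xi(5)=2\xi(3)$, and the AS values violate each of these relations.

We now turn to the proofs. Put $x_i=1-\eta_i$. Let $\F_n$ be the history up to
size $n$, and $\E_\eta$ the expectation given all the fitnesses. The letter $K$
denotes almost surely finite constants, possibly random, that depend neither on
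$N$, nor on node labels, nor on the cutoff $R$ introduced later. The symbols
$\op$ and $\Op$ refer to convergence and boundedness in probability, and whp
means with probability tending to one. We always have
\begin{equation}
m(\eta_1+\dots+\eta_n)\le Z_n\le2mn,\qquad
\Lambda_j-\Lambda_i\ge\tfrac12\log(j/i)\quad(i\le j).
\label{apriori}
\end{equation}

The first step is to control the normalization. The limit of $Z_n/n$ is due to
Dereich and Ortgiese \cite{DO}, who use one plus the in-degree in place of the
degree. We adapt their bootstrap, and add the finer statement on $A_n$.

\stat{Lemma 1.} \emph{Almost surely $z_n:=Z_n/(mn)\to C$. If $C>1$, then
$A_n/n^b$ converges almost surely to a finite positive limit.}

\pf{Proof.} Let $\nu_n(f)=(mn)^{-1}\sum_{i\le n}f(\eta_i)k_i(n)$, so that
$\nu_n(1)\to2$ and $\nu_n(\eta)=z_n$. The increments of $n\nu_n(f)$ are bounded
and have conditional mean $\mu(f)+\nu_n(\eta f)/z_n$. By the martingale law of
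large numbers, almost surely
\begin{equation}
\nu_n(f)=\mu(f)+\frac1n\sum_{l<n}\frac{\nu_l(\eta f)}{z_l}+o(1).
\label{lln}
\end{equation}
By density this holds for all continuous $f$ on $[0,1]$ at once. Let
$z_-\ge\mu(\eta)$ and $z_+\le2$ be the lower and upper limits of $z_n$.
Iterating (\ref{lln}) gives, for $f\ge0$ and any $J$,
\begin{align}
\limsup\nu_n(f)&\le\sum_{j<J}\mu(\eta^jf)z_-^{-j}
+z_-^{-J}\limsup\nu_n(\eta^Jf),\label{up}\\
\liminf\nu_n(f)&\ge\sum_{j\ge0}\mu(\eta^jf)z_+^{-j}.\label{low}
\end{align}
Suppose that $z_-<1$, and take $f=(z_--\eta)_+$. Since $(\eta/z_-)^Jf\to0$
uniformly, (\ref{up}) gives $\limsup\nu_n(f)\le z_-\,\mu\{\eta<z_-\}<z_-$. But
$\nu_n(f)\ge z_-\nu_n(1)-z_n$, whose upper limit is $z_-$. Hence $z_-\ge1$.

Next take $f=1-\eta$. Then $\nu_n(f)=2-z_n+o(1)$, and
$\sum_j\mu(\eta^jf)z^{-j}=1-(z-1)I(z)$ for $z>1$. So (\ref{low}) gives
$I(z_+)\ge1$ if $z_+>1$, and (\ref{up}) gives $I(z_-)\le1$ if $z_->1$. Thus
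$z_+\le C$, and either $z_-=C$ or $z_-=1$. This settles the case $C=1$.

For $C>1$ put $\phi=\eta/(C-\eta)$ and $V_n=mn\,\nu_n(\phi)$, which is of order
$n$. The increments of $V_n$ are bounded. As $\mu(\phi)=1$ and
$\eta\phi=C\phi-\eta$, their conditional mean is $CmV_n/Z_n$. Therefore the
increments of $\log V_n-C\Lambda_n$ are martingale differences of size $O(1/n)$
plus terms of size $O(1/n^2)$. This sequence converges almost surely, and so
$K^{-1}n^b\le A_n\le Kn^b$.

For $f\ge0$ and $\delta>0$, Eq.~(\ref{lln}) shows that $U_n=n\nu_n(f)$ obeys
\[
U_n\le U_n^*:=K_\delta+n(\mu(f)+\delta)+\sum_{l<n}mU_l/Z_l ,
\]
with $K_\delta$ finite. Then $U^*_{n+1}\le U^*_nA_{n+1}/A_n+\mu(f)+\delta$, so
$U_n\le U_1^*A_n+(\mu(f)+\delta)\sum_{i\le n}A_n/A_i$. Since $b<1$, we obtain
$\limsup\nu_n(f)\le K\mu(f)$ with $K$ independent of $f$. If $z_-=1$, then
(\ref{up}) with $f=1-\eta$ yields $\mu(\eta^J)\le K\mu(\eta^J(1-\eta))$ for all
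$J$. This is false for large $J$, because $1$ is in the support of $\mu$. Hence
$z_n\to C$. Now (\ref{up}) and (\ref{low}) show that $\nu_n(\phi)$ has a
positive limit, and so does $A_n^C/n$. \eop

It follows that $\Lambda_j-\Lambda_i=(b+o(1))\log(j/i)$ as $i\to\infty$,
uniformly in $j\ge i$. For any fixed $1/2<b_-<b<b_+<3/2$ we therefore have
\begin{equation}
K^{-1}(j/i)^{b_-}\le A_j/A_i\le K(j/i)^{b_+}\quad(i\le j),\qquad Z_n\ge n/K .
\label{potter}
\end{equation}
The almost sure statements on $B_N$ in Theorem 2 follow as well.

The second step is to bound the probability of a given cycle. As in the theory
without fitness \cite{BR,Mori}, we use the rising factorials
$k^{(d)}=k(k+1)\cdots(k+d-1)$, but we keep the random clock inside the
expectation. Let $F(n)=\prod_ik_i(n)^{(d_i)}$ be a product over existing nodes,
and $u=m\sum_id_i\eta_i/Z_n$. Reveal the $m$ draws one at a time. A draw of $i$
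increases $F$ by $d_iF/k_i$, evaluated at the current degrees. This is at least
$d_iF(n)/k_i(n)$, and at most $d_i/k_i(n)$ times the current value of $F$.
Hence
\begin{equation}
(1+u)F(n)\le\E_\eta[F(n+1)\,|\,\F_n]\le e^uF(n).
\label{step}
\end{equation}
We also use the martingales
\begin{equation}
Y_i(n)=\frac{k_i(n)}{G_i(n)},\qquad
G_i(n)=\prod_{l=i}^{n-1}\Big(1+\frac{m\eta_i}{Z_l}\Big)\le(A_n/A_i)^{\eta_i}.
\end{equation}
By (\ref{apriori}), $\sum_lZ_l^{-2}$ is dominated by a convergent series that
depends only on the fitnesses. In particular
$G_i(n)=(1+o(1))(A_n/A_i)^{\eta_i}$ as $i\to\infty$, uniformly in $n$. The
increment of $k_i$ is binomial with mean $uk_i$, where $u=m\eta_i/Z_n$. One step
therefore multiplies the mean of $k_i(k_i+1)$ by at most $(1+u)^2$, and
\begin{equation}
\E_\eta[Y_i(n)^2\,|\,\F_i]\le m(m+1).
\label{second}
\end{equation}
Since the draws are multinomial, the increments of distinct $Y_i$ have
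non-positive conditional covariance.

Let $\gamma$ be a possible $h$-cycle on given nodes, with each link directed
from its younger to its older end. Let $\one_\gamma$ indicate that it is
present, and put
\begin{equation}
W_\gamma=\prod_{(j\to i)\in\gamma}\frac1{Z_{j-1}}
\Big(\frac{A_{j-1}}{A_i}\Big)^{\eta_i}.
\end{equation}

\stat{Lemma 2.} \emph{$\E_\eta[\one_\gamma/W_\gamma]$ is bounded by a constant
that depends only on $h$ and $m$.}

\pf{Proof.} Let $d_i=d_i(n)$ be the number of links $j\to i$ of $\gamma$ with
$j>n$, and set
\[
M_n=\prod_{(j\to i)\in\gamma,\ j\le n}\one_{j\to i}\,Z_{j-1}
\Big(\frac{A_i}{A_{j-1}}\Big)^{\eta_i}\;
\prod_{i\le n}k_i(n)^{(d_i)}\Big(\frac{A_i}{A_n}\Big)^{d_i\eta_i}.
\]
Then $M_0=1$, and $M_n=\one_\gamma/W_\gamma$ for large $n$. If $n+1$ is not on
$\gamma$, (\ref{step}) gives $\E_\eta[M_{n+1}|\F_n]\le M_n$. If it is, the links
required of it are all present with probability at most $\prod_i mk_i(n)/Z_n$,
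the product being over their targets. Moreover $k\,k^{(d-1)}\le k^{(d)}$ and
$k_i(n+1)^{(d)}\le2^dk_i(n)^{(d)}$, and the new node contributes a factor at
most $m(m+1)$. So each of these $h$ steps multiplies the mean by at most a
constant. \eop

We apply Lemma 2 as follows. Suppose that a family of possible cycles and
weights $w_\gamma$ depend only on the fitnesses, and that
$W_\gamma\le\Xi w_\gamma$ on the family for some random $\Xi$. Then
\begin{equation}
\sum_\gamma\one_\gamma\le\Xi\,\Sigma,\qquad
\Sigma=\sum_\gamma w_\gamma\frac{\one_\gamma}{W_\gamma},\qquad
\E_\eta\Sigma=O\Big(\sum_\gamma w_\gamma\Big).
\label{count}
\end{equation}
Call a node of $\gamma$ a \emph{sink} if it is older than both its neighbors, a
\emph{source} if it is younger than both, and a \emph{relay} otherwise. There
are $q\le r$ sinks, $q$ sources and $h-2q$ relays. By (\ref{apriori}),
$(A_{j-1}/A_i)^{\eta_i}\le(A_j/A_i)(i/j)^{x_i/2}$. The factors $A_j$ cancel
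exactly at the relays, and we get
\begin{equation}
W_\gamma\le K\prod_{{\rm sources}\ l}\frac{A_l^2}{l^2}
\prod_{{\rm sinks}\ i}\frac1{A_i^2}\prod_{{\rm relays}\ j}\frac1j
\prod_{(j\to i)\in\gamma}\Big(\frac ij\Big)^{x_i/2}.
\label{W}
\end{equation}

\pf{Proof of Theorem 1.} By (\ref{potter}) and (\ref{W}), we can use
(\ref{count}) with $\Xi=K$ and
\begin{equation}
w_\gamma=\prod_{\rm sources}l^{2b_+-2}\prod_{\rm sinks}i^{-2b_-}
\prod_{\rm relays}j^{-1}.
\label{crude}
\end{equation}
These weights sum to $O(N^{r(2b_+-1)}(\log N)^h)$. Apply Markov's inequality and
the Borel--Cantelli lemma along the powers of $2$, and use that $N_h$ is
non-decreasing. Letting $b_+\downarrow b$ gives the upper bound.

For the lower bound we use L\'evy's form of the Borel--Cantelli lemma: a sum of
adapted, uniformly bounded, non-negative variables is almost surely asymptotic
to the sum of their conditional means, whenever the latter diverges. Since
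$\sum_n\Pi_i(n)=\infty$, every degree diverges. Applying the lemma to
$[k_i(n+1)-k_i(n)]/k_i(n)$ then gives $\log k_i(n)\sim\eta_i\Lambda_n$, that is,
$\Pi_i(n)=n^{b\eta_i-1+o(1)}$.

Fix a small $\delta>0$ and a node $a_0$ with fitness above $1-\delta$. By the
same lemma, $a_0$ has neighbors $a_1,\dots,a_r$ with fitness above $1-\delta$. A
new node links to any two of these $r+1$ nodes with probability at least
$\Pi_a\Pi_{a'}$. So each pair has at least $N^{2b(1-\delta)-1+o(1)}$ common
neighbors. For even $h$, join $a_1,\dots,a_r$ cyclically through $r$ distinct
common neighbors. For odd $h$, join $a_1,\dots,a_r,a_0$ in this way and close
the cycle with the link $a_0a_1$. This produces at least
$N^{r(2b(1-\delta)-1)+o(1)}$ cycles, and $\delta$ is arbitrary. \eop

From now on we assume (\ref{tail}). We shall see that almost all cycles
alternate between hubs born at times of order $L$ and nodes born at times of
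order $N$, with one relay when $h$ is odd. Fix a cutoff $R\ge2$, and put
\begin{equation}
y_i=x_i\log N,\qquad n_0=\lfloor N^{1/R}\rfloor,\qquad
H=\{a:\ L/R\le a\le RL,\ y_a\le R\}.
\end{equation}
The nodes of $H$ are the hubs. The next lemma extends to $m\ge2$ the Poisson
picture found for trees in Ref.~\cite{DMM}, where the absence of a macroscopic
hub is also proved.

\stat{Lemma 3.} \emph{The points $(k_a(N)/B_N,\,y_a)$, $a\in H$, converge in law
to a finite Poisson process. As $R\to\infty$ these processes increase to
$\{(X_p,\omega_p)\}$. Uniformly in $a\in H$ and $n_0\le n\le N$,}
\begin{equation}
k_a(n)=(1+\op(1))\,k_a(N)\Big(\frac{A_n}{A_N}\Big)^{\eta_a},\qquad
\Pi_a(n)=\Op\Big(\frac{A_n}{nA_L}\Big),\qquad \frac{A_n}{nA_L}=\op(1).
\label{hub}
\end{equation}

\pf{Proof.} By independence and (\ref{tail}), the points $(a/L,y_a)$ converge to
a Poisson process of intensity $(c/\sigma)\,du\,\alpha y^{\alpha-1}dy$ on
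$[1/R,R]\times[0,R]$. In particular $|H|=\Op(1)$. By (\ref{step}) and
$(1+u)e^{-u}\ge e^{-u^2/2}$, for distinct hubs, fixed $d_a$ and $n\ge n_0$,
\[
\E_\eta\prod_ak_a(n)^{(d_a)}(A_a/A_n)^{d_a\eta_a}=(1+o(1))\prod_am^{(d_a)},
\]
uniformly. By (\ref{apriori}), $(A_a/A_n)^{\eta_a}\le(RL/n_0)^{1/4}\to0$, so the
rising factorials can be replaced by powers. The numbers $m^{(d)}$ are the
moments of a Gamma variable $\zeta$ of shape $m$, and they determine its law.
Given the fitnesses, the $Y_a(N)$ are therefore asymptotically independent
copies of $\zeta$. Both $\E_\eta Y_a(n_0)^2$ and $\E_\eta Y_a(N)^2$ tend to
$m(m+1)$. Doob's inequality then gives
$\max_{n_0\le n\le N}|Y_a(n)-Y_a(N)|=\op(1)$, which proves the first part of
(\ref{hub}). The second part follows because $x_a\Lambda_N=\Op(1)$.

By Lemma 1,
\[
k_a(N)/B_N=(1+o(1))\,Y_a(N)\,(L/a)^b\,e^{-by_a}.
\]
The limit points are thus $(\zeta(ue^y)^{-b},y)$. Without the cutoff, the mean
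number of them with first coordinate above $s$ and second coordinate in $dy$ is
\[
(c/\sigma)\,s^{-C}\,\E\zeta^C\,e^{-y}\alpha y^{\alpha-1}dy
=s^{-C}\,y^{\alpha-1}e^{-y}dy/\Gamma(\alpha).
\]
This is the intensity of $\{(X_p,\omega_p)\}$.

The last part of (\ref{hub}) follows from Lemma 1 if $C>1$. If $C=1$, sum the
first part over the hubs of a larger cutoff $R'$. This gives
\[
2mn\ge(1+\op(1))\,\frac{A_n}{A_L}\sum_a\frac{k_a(N)}{B_N},
\]
uniformly in $n_0\le n\le N$. The limit of the last sum diverges as
$R'\to\infty$, because $\sum_p\tau_p^{-1}=\infty$. \eop

Taking $n=N$ shows that $B_N/N\to0$ in probability. Odd cycles require, in
addition, the total attractiveness of the neighbors of a hub,
\begin{equation}
S_a(n)=\sum_{n_0<j\le n}\one_{j\to a}\,\eta_jk_j(n).
\end{equation}
Let $\chi_R$ be the function $\chi$ of (\ref{chi}), with the upper limit $b$
replaced by $b(1-1/R)$ when $\alpha<1$.

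\stat{Lemma 4.} \emph{Uniformly in $a\in H$ and $N/(2R)\le n\le N$, we have
$S_a(n)=(1+\op(1))\,g_N\,\chi_R(y_a)\,k_a(n)$.}

\pf{Proof.} Condition on $\F_{n_0}$, which determines $H$, and fix $a\in H$.
Choose $\delta>0$ with $5\delta\le(b-3\delta)/R$. Let $\iota_j$ indicate the
event that
\[
\Lambda_j\ge(b-\delta)\log j\quad\mbox{and}\quad\Pi_a(j-1)\le j^{b-1+\delta}.
\]
It is $\F_{j-1}$-measurable. By Lemmas 1 and 3, whp $\iota_j=1$ for all
$n_0<j\le N$, and $\Lambda_N\le(b+\delta)\log N$. Put
$\pi_j=\mathbb P(j\to a\,|\,\F_{j-1})$ and $\Phi(v)=\mu(\eta e^{\eta v})$. For a
deterministic $\lambda\in[0,(b+\delta)\log N]$ define
\[
M_\lambda(n)=\sum_{n_0<j\le n}\iota_j\Big[\one_{j\to a}\,\eta_j\,
e^{\eta_j(\lambda-\Lambda_j)}\,Y_j(n)-m\pi_j\Phi(\lambda-\Lambda_j)\Big].
\]
Split $Y_j(n)=m+(Y_j(n)-m)$. The first part, together with the subtracted term,
is a sum of martingale differences, since $\eta_j$ is independent of the past
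and of the targets of $j$. The second part is a sum of martingales with
non-positive covariances. When $\iota_j=1$ we have
$e^{\eta(\lambda-\Lambda_j)}\le N^{b+\delta}j^{-b+\delta}$ for all $\eta$, and
$\pi_j\le mj^{b-1+\delta}$. With (\ref{second}), this gives
\[
\E[M_\lambda(N)^2\,|\,\F_{n_0}]
=O\Big(N^{2b+2\delta}\sum_{j>n_0}j^{-b-1+3\delta}\Big)=O(N^{2b-3\delta}).
\]
By Doob's inequality and a union bound, whp $|M_\lambda(n)|\le N^{b-\delta}$ for
all $n\le N$ and all the $O(\log^2N)$ admissible $\lambda$ that are multiples of
$1/\log N$. Choosing such a $\lambda$ within $1/\log N$ of $\Lambda_n$, we get
whp
\[
S_a(n)=(1+o(1))\,m\sum_{n_0<j\le n}\pi_j\,\Phi(\Lambda_n-\Lambda_j)
+O(N^{b-\delta}).
\]
By (\ref{hub}), uniformly in $j$,
\[
\pi_j=(1+\op(1))\,m\Pi_a(j-1)
=(1+\op(1))\,k_a(n)\,e^{-\eta_a(\Lambda_n-\Lambda_j)}(\Lambda_j-\Lambda_{j-1}).
\]
We now have a Riemann sum with vanishing mesh, for a function whose logarithmic
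derivative is bounded by one. The error $N^{b-\delta}$ is negligible, because
$k_a(n)=N^{b+\op(1)}$. Hence
\[
S_a(n)=(1+\op(1))\,mk_a(n)\int_0^{\Lambda_n-\Lambda_{n_0}}e^{x_av}\rho(v)\,dv,
\qquad\rho(v)=\mu(\eta e^{-(1-\eta)v}).
\]
The upper limit is asymptotic to $b(1-1/R)\log N$, and $x_a=y_a/\log N$ with
$y_a\le R$. By (\ref{tail}), $\rho(v)\sim c\,\Gamma(1+\alpha)v^{-\alpha}$ as
$v\to\infty$. For $\alpha>1$, dominated convergence shows that the integral
tends to $\int_0^\infty\rho=I(1)$. For $\alpha=1$, replacing $e^{x_av}$ by $1$
changes it by a bounded amount, so it is asymptotic to $c\log\log N$. For
$\alpha<1$, substitute $v=s\log N$. In each case we obtain
$g_N\chi_R(y_a)/m$. \eop

Call a cycle \emph{regular} if it has $r$ sinks, all in $H$, if all its sources
are born after $N/R$, and if its relay, when there is one, is born after $n_0$.
Call a random quantity \emph{negligible} if, for each $\varepsilon>0$, the
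probability that it exceeds $\varepsilon$ vanishes when first $N\to\infty$ and
then $R\to\infty$.

\stat{Lemma 5.} \emph{The number of irregular $h$-cycles divided by
$g_N^{h-2r}\Omega_N^r$ is negligible, and so is
$\sum_{i\notin H}k_i(N)^2/B_N^2$.}

\pf{Proof.} Consider first the cycles with fewer than $r$ sinks, or with a sink
born after $N^{1/4}$, or with a source born by time $N^{3/4}$. Their weights
(\ref{crude}) sum to
\[
O\big(N^{r(2b_+-1)-(2b_--1)/4}(\log N)^h\big).
\]
We have $\Omega_N=N^{2b-1+o(1)}$. If $b_\pm$ are close enough to $b$,
(\ref{count}) shows that these cycles number $\op(\Omega_N^r)$.

Each remaining cycle has at most one relay, so every sink $i$ is adjacent to a
source $l$. That link contributes $(i/l)^{x_i/2}\le e^{-y_i/4}$ to (\ref{W}).
Using (\ref{potter}) to compare $A_i$ with $A_L$ and $A_l$ with $A_N$, we find
\[
W_\gamma\le K\Omega_N^r\prod_{\rm sinks}s_i\prod_{\rm sources}v_l
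\prod_{\rm relays}t_{jl},
\]
where, for a relay $j$, the index $l$ is its younger neighbor, and
\[
s_i=\max\{(L/i)^{2b_-},(L/i)^{2b_+}\}\,e^{-y_i/4},\qquad
v_l=\frac1N\Big(\frac lN\Big)^{2b_--2},\qquad
t_{jl}=\frac1j\Big(\frac jl\Big)^{x_j/2}.
\]
Up to a constant, the total weight is at most $(\sum s_i)^r(\sum v_l)^r$ for even
$h$, and $(\sum s_i)^r(\sum v_l)^{r-1}\sum_{j<l}v_lt_{jl}$ for odd $h$. We bound
each factor separately, so no independence between them is needed.

By (\ref{tail}), $\E e^{-x_iv}=O((1+v)^{-\alpha})$, and so
$\E e^{-y_i/24}=O(1/L)$. Therefore
\[
\E\sum_{i>uL}s_i=O(u^{1-2b_-})\quad(u\ge1),\qquad
\E\sum_{i\le uL}s_i^{1/3}=O(u^{1-2b_+/3})\quad(u\le1).
\]
Restricting either sum to $y_i>R$ gains a factor $e^{-R/24}$. Since
$\sum s_i\le(\sum s_i^{1/3})^3$, we conclude that $\sum_is_i=\Op(1)$ and that
$\sum_{i\notin H}s_i$ is negligible. For the sources, $\sum_lv_l=O(1)$ and
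$\sum_{l\le N/R}v_l=O(R^{1-2b_-})$. For the relay, uniformly in
$N^{3/4}<l\le N$,
\[
\E\sum_{j<l}t_{jl}=O\Big(\sum_{j<l}\frac{(1+\log(l/j))^{-\alpha}}{j}\Big)=O(g_N),
\qquad
\E\sum_{j\le n_0}t_{jl}=O\Big(\frac{g_N}{R}+\frac{g_N}{\log N}\Big).
\]
For irregular cycles at least one sink, source or relay is confined to one of
these small ranges. Their total weight divided by $g_N^{h-2r}$ is thus
negligible. The first claim follows from (\ref{count}) and Markov's inequality
given the fitnesses.

For the degrees, $k_i(N)\le Y_i(N)(A_N/A_i)(i/N)^{x_i/2}$. So $k_i(N)^2/B_N^2$
is at most $KY_i(N)^2s_i$ for $i\le N^{1/4}$, and at most
$KY_i(N)^2(L/i)^{2b_-}$ for larger $i$. The second claim follows from
(\ref{second}) in the same way. \eop

\pf{Proof of Theorem 2.} For hubs $a\ne a'$, let $P(a,a')$ count the nodes
$l\in(N/R,N]$ with $l\to a$ and $l\to a'$. For hubs $a,a'$, possibly equal, let
$Q(a,a')$ count the pairs $(j,l)$ with $j>n_0$, $l\in(N/R,N]$, $j\to a$,
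$l\to j$ and $l\to a'$.

Take two disjoint sets of nodes with total attachment probabilities $\Pi$ and
$\Pi'$. Consider the pairs, one node from each set, whose members both receive a
link from the next node. Their mean number lies between
$m(m-1)\Pi\Pi'(1-\Pi-\Pi')^{m-2}$ and $m(m-1)\Pi\Pi'$. We use this with
$\Pi'=\Pi_{a'}(n)$, and with $\Pi=\Pi_a(n)$ for $P$ and $\Pi=S_a(n)/Z_n$ for
$Q$. By Lemmas 1, 3 and 4, uniformly in $N/(2R)\le n\le N$,
\[
\Pi_a(n)=(1+\op(1))\frac{k_a(N)}{mCN}\Big(\frac nN\Big)^{b-1},\qquad
\frac{S_a(n)}{Z_n}=(1+\op(1))\,g_N\chi_R(y_a)\,\Pi_a(n).
\]
Both tend to zero. Indeed $B_N/N$ decays as a power of $N$ when $C>1$, while
$g_N=1$ when $C=1$. Summing the conditional means over $n$, we obtain
\begin{align}
P(a,a')&=(1+\op(1))\,\kappa_R\,\frac{k_a(N)k_{a'}(N)}N,\label{P}\\
Q(a,a')&=(1+\op(1))\,g_N\chi_R(y_a)\,\kappa_R\,\frac{k_a(N)k_{a'}(N)}N,\label{Q}
\end{align}
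where
\[
\kappa_R=\frac{m-1}{mC^2}\int_{1/R}^1u^{2b-2}du=\kappa\,(1-R^{1-2b}).
\]
To justify replacing each count by the sum of its conditional means, note that
this sum is $N^{2b-1+\op(1)}$. The increments lie in $[0,m]$, so the sum of the
conditional variances is at most $m$ times as large. Stopping when the sum of
the means exceeds $N^{2b-1+\delta}$ shows that the fluctuations are
$\Op(N^{b-1/2+\delta/2})$, which is of lower order for small $\delta$.

A regular even cycle alternates between sinks and sources. It can be read from
any of its $r$ sinks in two directions. A regular odd cycle has a unique reading
that starts at the sink adjacent to the relay and moves towards the relay. The
numbers of regular cycles are therefore
\[
\frac1{2r}\sum^{\ne}_{a_1,\dots,a_r\in H}P(a_1,a_2)\cdots P(a_r,a_1)
\quad\mbox{and}\quad
\sum^{\ne}_{a_1,\dots,a_r\in H}Q(a_1,a_2)P(a_2,a_3)\cdots P(a_r,a_1),
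\]
apart from closed walks with a repeated node. For $r=1$ the second sum is
$\sum_aQ(a,a)$. Any repetition involves the middle node of a $P$ path, which is
then determined in a bounded number of ways by the rest of the walk. Such walks
lose a diverging factor $P$ and contribute a fraction $\op(1)$.

Insert (\ref{P}) and (\ref{Q}) and apply Lemma 3. The rescaled regular counts
converge jointly to the right sides of (\ref{even}) and (\ref{odd}), restricted
to the points within the cutoff, multiplied by $(\kappa_R/\kappa)^r$, and with
$\chi_R$ in place of $\chi$. Jointly with them, the largest hub degree and the
sum of the squared hub degrees converge to the restricted versions of
(\ref{deg}).

As $R\to\infty$ these limits increase to the expressions in the theorem. They
are finite because $\sum_p\tau_p^{-2b}<\infty$ and $\E\chi(\omega_1)<\infty$.
For $\alpha<1$ the last fact follows from $\chi(y)=O(e^{by})$ and $b<1$. By
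Lemma 5 everything omitted is negligible, which completes the proof. \eop

In conclusion, we have derived the exponent $\xi(h)$ for every cycle length and
every bounded fitness distribution, and the joint limit law of the cycle counts
under the tail condition met by the fitness model and the bosonic network. For
odd $h$ the relay produces three regimes, according as $\alpha$ is above, equal
to or below one. Two matters are left open. When $C=1$ we have related the scale
$B_N$ to the largest degree, but have not evaluated it further. Nor have we
treated the Generalized Network Growth model, the third model simulated in
Ref.~\cite{BCC}. As for the Internet, if its measured exponents persist at
larger sizes, then no choice of bounded fitness, temperature or fixed $m$ can
account for them.

\end{document}
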